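\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Circular chromatic index of simple graphs near Vizing's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every rational number in $[15/2,8]$ is the circular chromatic index of a simple $7$-regular graph. This disproves the Upper Gap Conjecture, which says that circular chromatic indices avoid an interval just below each integer, and shows that it fails even for simple graphs. We also prove that a gap does appear when the fractional chromatic index is large: there is an absolute constant $\gamma>0$ such that every simple graph with $\chi'_f>\Delta+1-\gamma$ has $\chi'_c=\Delta+1$.
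\end{abstract}

\section{Introduction}

For a real number $r\ge2$, an \emph{$r$-coloring} of a graph $G$ will mean a map from $E(G)$ to the circle $\R/r\Z$ under which adjacent edges are at distance at least $1$. The least $r$ for which one exists is the \emph{circular chromatic index} $\chi'_c(G)$. It is rational, $G$ has an $r$-coloring for every $r\ge\chi'_c(G)$, and
\[
\chi'_f(G)\le\chi'_c(G)\le\chi'(G),
\]
where $\chi'_f$ and $\chi'$ are the fractional and the ordinary chromatic index \cite{zhu}. If $G$ is simple and has maximum degree $\Delta$, then Vizing's theorem \cite{vizing} gives $\Delta\le\chi'_c(G)\le\Delta+1$. The basic problem about this parameter is due to Zhu \cite{zhu}.

\begin{question}\label{q}
Which rational numbers are circular chromatic indices of graphs?
\end{question}

The lower end of $[\Delta,\Delta+1]$ is well understood. Luko\v{t}ka and Maz\'ak \cite{lm} realized every rational in $[3,10/3]$. Lin, Wong and Zhu \cite{lwz1,lwz2} realized by simple graphs every rational in $[\Delta,\Delta+1/4]$ for odd $\Delta\ge5$, and in $[\Delta,\Delta+1/6]$ for even $\Delta\ge4$.

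The upper end has looked very different. No circular chromatic index lies in $(5/2,3)$. Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani and Zhu \cite{afshani} proved that none lies in $(11/3,4)$, and proposed that this pattern continues.

\begin{conjecture}[Upper Gap Conjecture]\label{ugc}
Each integer $k\ge2$ is the right end of an open interval $(k-\epsilon_k,k)$, with $\epsilon_k>0$, that contains no circular chromatic index.
\end{conjecture}

They suggested the value $\epsilon_k=1/(k-1)$; see also \cite[Problem 1]{kks}. Maz\'ak and Zrub\'ak \cite{mz} recently carried out an extensive computer search for $\Delta=4,5,6$. They found many graphs with $\chi'_c=\Delta+1$, but no value in $(\Delta+3/4,\Delta+1)$. Our main result is that for $\Delta=7$ the whole upper half of the interval is filled.

\begin{theorem}\label{main}
Every rational number $r$ with $15/2\le r\le 8$ is the circular chromatic index of a connected simple $7$-regular graph.
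\end{theorem}

\begin{corollary}
Conjecture \ref{ugc} is false for $k=8$, even if it is restricted to simple regular graphs.
\end{corollary}

The proof rests on one graph with nine vertices, which we study in Section 2. It behaves like a cubic vertex whose three colors must be spread almost evenly around the circle. In Section 3 we assemble copies of it.

This nine-vertex graph has only two edges fewer than eight matchings can cover. Our second result shows that, for large $\Delta$, graphs of this kind cannot be colored with any $r<\Delta+1$. It is a gap theorem in which the gap does not depend on $\Delta$.

\begin{theorem}\label{uniform}
There is an absolute constant $\gamma>0$ with the following property. If $G$ is a simple graph of maximum degree $\Delta$ and $\chi'_f(G)>\Delta+1-\gamma$, then $\chi'_c(G)=\Delta+1$.
\end{theorem}

A graph of odd order $n\ge3$ with $m$ edges has $\chi'_f\ge 2m/(n-1)$. This gives the following.

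\begin{corollary}\label{dense}
Let $n\ge3$ be odd. A graph obtained from $K_n$ by deleting fewer than $\gamma(n-1)/2$ edges has circular chromatic index $n$. A simple $\Delta$-regular graph of order $n\le(1+\gamma)\Delta$ has circular chromatic index $\Delta+1$.
\end{corollary}

Maz\'ak and Zrub\'ak \cite[Conjecture 2]{mz} conjectured the first statement for one deleted edge and odd $n\ge7$. Corollary \ref{dense} shows that for large $n$ a linear number of edges may be deleted. Theorem \ref{uniform} is proved in Section 4, independently of Sections 2 and 3.

\section{A graph with three terminals}

A \emph{terminal} is an edge with only one end. Terminals are colored like other edges, and two terminals can be \emph{joined} to form an ordinary edge.

Let $\Theta$ have vertex set $\{0,1,4,5,6,9,10,11,14\}\subset\Z_{15}$, two vertices being adjacent unless they differ by $\pm1$. Attach one terminal to each of $0,5,10$, and call these three vertices \emph{hubs}. Thus $\Theta$ is $K_9$ minus three disjoint two-edge paths, with a terminal at the middle vertex of each path. It has $30$ ordinary edges, and every vertex has degree $7$ when terminals are counted. The six non-hubs are pairwise adjacent, and each of them is non-adjacent to exactly one hub. The automorphisms of $\Theta$ permute the terminals in all ways.

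\begin{lemma}\label{theta}
Let $15/2\le r<8$. A coloring of the terminals extends to an $r$-coloring of $\Theta$ if and only if the three colors divide the circle into three arcs, each of length at most $r-5$.
\end{lemma}

\begin{proof}
We first prove sufficiency. Define pairs of edges $Q_j$ ($j\in\Z_{15}$) by the table
\[
\begin{array}{c|ccccc}
j&0&1&2&3&4\\ \hline
Q_j&\{5,9\}&\{4,14\}&\{0,5\}&\{1,4\}&\{0,9\}\\
&\{1,11\}&\{6,10\}&\{9,11\}&\{6,14\}&\{5,11\}
\end{array}
\]
and the rule $Q_{j+5}=Q_j+5$. These pairs partition the ordinary edges. A vertex $v$ is covered exactly by $Q_{v+2},Q_{v+4},\dots,Q_{v+14}$, except that $Q_{v+8}$ is omitted when $v$ is a hub.

Lift the three given colors to an increasing sequence of reals $y_j$, indexed by the integers $j\equiv3\pmod 5$, with $y_{j+15}=y_j+r$. The hypothesis says that $y_{j+10}\ge y_j+5$. Put $y_{j+2i}=y_j+i$ for these $j$ and $1\le i\le4$. Then $y_j$ is defined, and $y_{j+2}\ge y_j+1$, for every integer $j$. Color $Q_j$ with $y_j$, and color the terminal at the hub $v$ with $y_{v+8}$. Each vertex $v$ sees the colors $y_{v+2},y_{v+4},\dots,y_{v+14}$. Moreover
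\[
y_{v+2}+r-y_{v+14}=y_{v+32}-y_{v+14}-r\ge9-r>1 .
\]
So this is an $r$-coloring.

For necessity, fix an $r$-coloring of $\Theta$. List the ordinary edges in the order of their colors, breaking ties arbitrarily, and repeat the list periodically. We get edges $f_i$ and a nondecreasing sequence of reals $x_i$ ($i\in\Z$), where $x_i$ is a lift of the color of $f_i$, $f_{i+30}=f_i$ and $x_{i+30}=x_i+r$.

Among any five edges two are adjacent, so $x_{i+4}\ge x_i+1$. It follows that
\begin{equation}\label{jump}
\text{if }\ell\in\{1,2\}\text{ and }x_j-x_i\ge\ell,\text{ then }j-i\ge4\ell-1,
\end{equation}
since otherwise $8-\ell$ further steps of four would give $x_{i+30}\ge x_i+8$. Call $(i,j)$ a \emph{jump} if $x_j-x_i\ge\ell$ and $j-i=4\ell-1$ for some $\ell\in\{1,2\}$. There are no two jumps $(i,j)$ and $(i',j')$ with $j\le i'$, $j'\le i+30$ and $i'\equiv j\pmod4$. Indeed, the two jumps together with steps of four would again give $x_{i+30}\ge x_i+8$.

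\emph{Window} $i$ is the set $\{f_i,f_{i+1},f_{i+2},f_{i+3}\}$; windows are indexed modulo $30$. By (\ref{jump}), only its first and last edges can be adjacent. If they are not, the window is \emph{good} and misses one vertex. If they are, the window is \emph{bad}, it misses two vertices, and $(i,i+3)$ is a jump.

Let $o$ be a hub, and let $f_i$ and $f_j$ be the edges at $o$ that immediately precede and follow its terminal. Then $x_j-x_i\ge2$, so $j-i\ge7$. The windows $i+1,\dots,j-4$ miss $o$, and we call this interval of windows the \emph{gap} of $o$. A gap has at least three windows. It is \emph{short} if it has exactly three, say $m-1,m,m+1$, and then $(m-2,m+5)$ is a jump. A good window lies in at most one gap, and a bad window in at most two. No gap contains two consecutive good windows $h,h+1$, because $f_h$ and $f_{h+4}$ would then be parallel edges.

Let $b,b'$ be bad windows and let $m,m'$ be centers of short gaps. The restriction on pairs of jumps gives, modulo $30$,
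\begin{align}
b'-b&\notin\{3,7,11,\dots,27\},\label{bb}\\
b-m&\notin\{5,9,13,\dots,25\},\label{bm}\\
m'-m&\notin\{7,11,15,19,23\}.\label{mm}
\end{align}

\begin{claim}\label{parity}
All bad windows have the same parity.
\end{claim}

\begin{proof}
Suppose that both parities occur. As a gap has no two consecutive good windows, at least one of the following holds for each gap.
\begin{itemize}
\item[(a)] It contains bad windows $b$ and $b+2$. By (\ref{bb}), the only bad window of the other parity is then $b+1$.
\item[(b)] It is short and its center $m$ is bad. By (\ref{bb}) and (\ref{bm}), the bad windows of the other parity then lie in $\{m-1,m+1\}$.
\item[(c)] It consists of four windows, which are good, bad, bad, good, in this order.
\end{itemize}
Assume that some gap satisfies (a) or (b). Then one parity class contains only one bad window. (In case (b), if $m-1$ and $m+1$ are both bad, use (a).) Shift the indices so that $0$ is the only even bad window. Now a gap of any of the three kinds contains window $0$. This is impossible, since there are three gaps.

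So all three gaps satisfy (c). Their first windows are good, hence distinct, and two of them have the same parity. Let $b,b+1$ and $b+d,b+d+1$ be the bad windows of these two gaps, where $d$ is even and $2\le d\le28$. By (\ref{bb}), both $d-1$ and $d+1$ are congruent to $1$ modulo $4$, a contradiction.
\end{proof}

Shift the indices so that all even windows are good. Put $P_j=\{f_{2j},f_{2j+1}\}$, and let $w_j$ be the vertex missed by the matching $P_j\cup P_{j+1}$. We regard $w_0w_1\cdots w_{14}$ as a cyclic word. For every vertex $v$ and every $j$, exactly one of three things happens: $P_j$ covers $v$, $P_{j+1}$ covers $v$, or $w_j=v$. Summing over $j$ shows that a non-hub occurs once in the word and a hub occurs three times. Also, if $j<j'$ are successive occurrences of $v$, then $j'-j$ is odd, and the pairs between them that cover $v$ are $P_{j+2},P_{j+4},\dots,P_{j'-1}$.

Call position $j$ \emph{plain} if $w_j$ is a non-hub, or if $w_j$ is a hub whose other two occurrences are consecutive. If $j$ is plain, then $w_j$ is covered only by pairs among $P_{j+2},P_{j+4},\dots,P_{j+14}$. Hence
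\begin{equation}\label{plain}
\text{distinct vertices in consecutive plain positions are non-adjacent.}
\end{equation}
In particular no two non-hubs are consecutive in the word. So the nine occurrences of hubs form exactly six nonempty \emph{blocks}, separated by single non-hubs. No block has length more than four.

\begin{claim}\label{double}
Every gap contains at least two even windows.
\end{claim}

\begin{proof}
Otherwise some gap is short and has an even center, which we take to be $0$. Let $J$ be another gap. It does not contain $0$, and all its odd windows are bad. If $J$ contains two odd windows $b,b+2$, then (\ref{bm}) gives $b+1=\pm2$. If not, then $J$ is short with an odd center, and by (\ref{bm}) and (\ref{mm}) this center is $\pm3$. So one of the other two gaps contains $2$, and the other contains $-2$.

Suppose that the gap containing $2$ has no other even window. The same argument, applied to this gap, shows that the gap containing $-2$ also contains $4$. As it avoids $0$, it then contains more than three even windows, although a hub occurs only three times in the word. Hence the gap containing $2$ also contains $4$. Similarly the gap containing $-2$ also contains $-4$. But now $w_{-2},\dots,w_2$ are five consecutive hubs, a contradiction.
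\end{proof}

By Claim \ref{double}, each hub has two consecutive occurrences that come from its gap (a \emph{double}) and one further occurrence (a \emph{single}). There are six blocks, so each block is one double or one single. By (\ref{plain}), a non-hub cannot lie between two singles, since it has only one non-neighbor. Therefore singles and doubles alternate, and we may assume that the singles are in positions $0,5,10$ and the doubles in positions $\{2,3\},\{7,8\},\{12,13\}$. Successive occurrences are at odd distance, so the single in position $0$ and the double in positions $\{7,8\}$ belong to the same hub, and similarly for the other two.

For $j\equiv3\pmod5$, the hub $w_j=w_{j-1}$ is thus covered by $P_{j\pm2}$, $P_{j\pm4}$ and $P_{j\pm6}$. Its terminal has a lifted color $T_j$ between those of its edges in $P_{j-2}$ and $P_{j+2}$, and $T_{j+15}=T_j+r$. Since $w_{j+4}=w_{j+5}$, the pairs $P_{j+4}$ and $P_{j+6}$ are different perfect matchings of the same four vertices. So every edge of one is adjacent to every edge of the other.

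Now consider, in this order, the terminal at $w_j$, the edges at $w_j$ in $P_{j+2}$ and $P_{j+4}$, the edges at $w_{j+10}$ in $P_{j+6}$ and $P_{j+8}$, and the terminal at $w_{j+10}$. Consecutive members of this list are adjacent, and their lifted colors increase. Hence $T_{j+10}\ge T_j+5$, that is, $T_{j+15}-T_{j+10}\le r-5$. The three differences of this form add up to $r$, so they are positive, and they are the lengths of the three arcs.
\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $15/2\le r<8$, and $d(\cdot,\cdot)$ is the distance between the colors of two edges. Put
\[
s=s(r)=2r-15,\qquad \eta=s/3 .
\]
We call a copy of $\Theta$ a \emph{node}, and treat it as a vertex of degree $3$. By Lemma \ref{theta}, the only constraint at a node is that its three arcs have length at most $r-5=r/3+\eta$. Each arc then has length at least $10-r=r/3-2\eta$. The inequality $r<8$ is equivalent to $8\eta<r/3$.

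We need three kinds of pieces. The first is the \emph{digon}, which consists of two nodes joined by two edges. It has two terminals. The two edges have different ends inside the nodes, so they are not parallel in the resulting graph.

\begin{lemma}\label{digon}
A coloring of the terminals of a digon extends to an $r$-coloring if and only if the two colors are at distance at most $s$.
\end{lemma}

\begin{proof}
We may assume that the two inner edges have colors $0$ and $\alpha$, where $0<\alpha\le r-5$. The colors allowed on either terminal form the interval $[5,\alpha+r-5]$. Its length is at most $s$, with equality when $\alpha=r-5$.
\end{proof}

The second piece $B$ is the Petersen graph minus two adjacent vertices, with its vertices replaced by nodes. Explicitly, $B$ has nodes $i\in\Z_8$, edges $e_i$ joining $i$ to $i+1$, an edge $g$ joining $1$ to $5$, an edge $h$ joining $3$ to $7$, and terminals $t_0,t_2,t_4,t_6$ at the nodes $0,2,4,6$. The idea of distributing a shift of colors among pieces of the Petersen graph comes from the construction of Luko\v{t}ka and Maz\'ak \cite{lm} for cubic graphs.

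\begin{lemma}\label{block}
Every $r$-coloring of $B$ satisfies $d(t_0,t_4)+d(t_2,t_6)\le3s$. For every $x\in[1,2]$ there is an $r$-coloring $c$ of $B$ with $c(t_4)-c(t_0)=xs$ and $c(t_6)-c(t_2)=(3-x)s$.
\end{lemma}

\begin{proof}
Let $c$ be an $r$-coloring. For edges $e,f$ at a common node, let $\sigma(e,f)=1$ if $f$ follows $e$ in the cyclic order of the three colors there, and $\sigma(e,f)=-1$ otherwise. Write
\[
c(f)-c(e)\equiv\sigma(e,f)\,r/3+\delta(e,f),\qquad -2\eta\le\sigma(e,f)\delta(e,f)\le\eta .
\]
Both $\sigma$ and $\delta$ are antisymmetric. Around a node, $\sum\sigma\equiv0\pmod 3$ and $\sum\delta=0$.

The same is true for the five consecutive pairs of edges of a $5$-cycle. To see this, traverse the cycle so that $p\ge3$ of the signs are positive. The number $(2p-5)r/3+\sum\delta$ is a multiple of $r$, and $-(5+p)\eta\le\sum\delta\le(10-p)\eta$. Since $8\eta<r/3$, this number lies strictly between $0$ and $r$ if $p=3$, and strictly between $r$ and $2r$ if $p=5$. So $p=4$ and $\sum\delta=0$.

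The $5$-cycles of $B$ generate its integer cycle space. Hence there are a proper edge coloring $\kappa$ with values in $\Z_3$ and a real function $\psi$ on the edges such that $c\equiv\kappa r/3+\psi$ and
\begin{equation}\label{lip}
\psi(f)-\psi(e)\le\eta\quad\text{whenever $e,f$ are adjacent and }\kappa(f)=\kappa(e)+1 .
\end{equation}
Conversely, every such pair $\kappa,\psi$ defines an $r$-coloring. Draw an arc from $e$ to $f$ in the situation of (\ref{lip}), and let $\partial(e,f)$ be the directed distance. Then $\psi(f)-\psi(e)\le\eta\,\partial(e,f)$.

Rotations and reflections of the circle permute the three values of $\kappa$ arbitrarily. Up to these permutations and the automorphisms of $B$, there are two possibilities.

\medskip\noindent{\bf Case I:} $\kappa(g)=\kappa(h)$. We may take $\kappa=0$ on $g,h$ and all terminals, $\kappa(e_i)=1$ for even $i$, and $\kappa(e_i)=2$ for odd $i$. The directed paths
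\[
t_0,e_0,e_1,t_2\qquad\text{and}\qquad t_0,e_0,e_7,h,e_6,e_5,t_6
\]
and their rotations show that $\partial(t_i,t_{i+2})\le3$ and $\partial(t_i,t_{i-2})\le6$.

\medskip\noindent{\bf Case II:} $\kappa(g)=1$ and $\kappa(h)=0$. Each odd node meets an edge $e_i$ with $\kappa(e_i)=2$. These four edges form a perfect matching of the $8$-cycle, and by symmetry they are $e_1,e_3,e_5,e_7$. Then $\kappa=0$ on $e_0,e_4,t_2,t_6$, and $\kappa=1$ on $e_2,e_6,t_0,t_4$. We have the directed paths
\[
t_2,e_2,e_1,e_0,t_0;\quad t_2,e_2,e_3,e_4,t_4;\quad
t_0,e_7,h,e_2,e_1,t_2;\quad t_0,e_7,h,e_6,e_5,t_6
\]
and their images under $i\mapsto i+4$. So $\partial\le4$ from $\{t_2,t_6\}$ to $\{t_0,t_4\}$, and $\partial\le5$ in the other direction.

\medskip
In both cases $\kappa(t_0)=\kappa(t_4)$ and $\kappa(t_2)=\kappa(t_6)$. Moreover, whenever $\{a,a'\}=\{t_0,t_4\}$ and $\{b,b'\}=\{t_2,t_6\}$,
\[
\psi(a)-\psi(a')+\psi(b)-\psi(b')\le\eta\bigl(\partial(b',a)+\partial(a',b)\bigr)\le9\eta=3s .
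\]
This proves the first statement.

For the second, take $\kappa$ as in Case I, and give $t_0,t_2,t_4,t_6$ the $\psi$-values $0$, $(3x-3)\eta$, $3x\eta$, $6\eta$. A directed path between distinct terminals has length divisible by $3$, and length $3$ occurs only from $t_i$ to $t_{i+2}$. So $\psi(t_j)-\psi(t_i)\le\eta\,\partial(t_i,t_j)$ for all $i,j$. The formula $\psi(e)=\min_i\bigl(\psi(t_i)+\eta\,\partial(t_i,e)\bigr)$ therefore extends $\psi$ to a function satisfying (\ref{lip}).
\end{proof}

The third kind of piece keeps two terminals apart. A \emph{short twist} is a single node, one of whose terminals is declared \emph{spare}. Its other two terminals are at distance at least $10-r$, and this distance can be attained.

A \emph{long twist} consists of three nodes $A,A',C$, two digons, and one ordinary vertex $v$ of degree $7$. Two edges join $v$ to $A$, two join $v$ to $A'$, and one edge $e$ joins $v$ to $C$. The remaining two edges at $v$ are the terminals of the twist. The third edge $a$ of $A$ leads through one digon to $C$, and the third edge $a'$ of $A'$ leads through the other digon to $C$.

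\begin{lemma}\label{twist}
In every $r$-coloring of a long twist, the terminals are at distance at least $3$. If $r\ge47/6$, they can be at distance exactly $3$.
\end{lemma}

\begin{proof}
Lift the colors at $v$ to an increasing sequence $y_i$ with $y_{i+7}=y_i+r$, where $y_0$ is the color of $e$. Then $j\le y_{i+j}-y_i<j+1$ for $1\le j\le6$. The two edges from $v$ to $A$ are at a distance in $[10-r,r-5]\subset(2,3)$. So they have colors $y_{m-1}$ and $y_{m+1}$ for some $m$. The color of $a$ lies in $[y_{m-1}+5,\ y_{m+1}+r-5]$, while
\[
y_{m+1}+2\le y_{m+3}\le y_{m-1}+r-3,\qquad y_{m+1}+3\le y_{m+4}\le y_{m-1}+r-2 .
\]
Thus the color of $a$ is within $r-7<1$ of both $y_{m+3}$ and $y_{m+4}$. On the other hand, the node $C$ and Lemma \ref{digon} give $d(a,e)\ge10-r-s=25-3r>1$.

Hence $0\notin\{m\pm1,m\pm3\}$ modulo $7$, that is, $m\in\{0,2,5\}$. So the edges from $v$ to $A$ occupy one of the pairs of positions $\{6,1\}$, $\{1,3\}$, $\{4,6\}$. The same holds for $A'$. These two pairs are disjoint, so they are $\{1,3\}$ and $\{4,6\}$. The terminals therefore have colors $y_2$ and $y_5$, which are at distance at least $3$.

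Now let $r\ge47/6$. Give $e$ the color $0$, and give the terminals the colors $\pm(r-3)/2$. At $A$ use the colors $1$, $(r-1)/2$ and $6$, the last on $a$. At $A'$ use their negatives. At $C$ use $0$ and $\pm5/2$, with $-5/2$ on the edge coming from the digon at $A$. The colors at $v$ are at mutual distance at least $1$, and all arcs at the three nodes have length at most $r-5$. The terminals of each digon are at distance $17/2-r\le s$, so Lemma \ref{digon} completes the coloring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $r_0\in(15/2,8)$ be rational. If $r_0<47/6$, use short twists and put $\rho(r)=10-r$. Otherwise use long twists and put $\rho(r)=3$. In both cases $\rho(r)/s(r)$ is strictly decreasing on $(15/2,8)$, and
\[
\lambda=\rho(r_0)/s(r_0)>3 .
\]
Write $\lambda=N/n$ with integers $N$ and $n\ge2$. For $1\le i<n$ let $x_i=1+i\lambda-\lfloor i\lambda\rfloor\in[1,2)$, and define $z_1,\dots,z_n$ by
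\begin{equation}\label{z}
z_1+x_1=\lambda,\qquad z_i+x_i+(3-x_{i-1})=\lambda\quad(1<i<n),\qquad z_n+(3-x_{n-1})=\lambda .
\end{equation}
Then $z_1=\lfloor\lambda\rfloor-1$, $z_i=\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor-3$ for $1<i<n$, and $z_n=N-\lfloor(n-1)\lambda\rfloor-2$. So the $z_i$ are nonnegative integers. Adding the equations (\ref{z}) gives $\sum z_i+3(n-1)=N$.

Take copies $B_1,\dots,B_{n-1}$ of $B$, and form $n$ \emph{rings}. Ring $i$ is made by joining the following in a cycle, each being entered at one terminal and left at the other:
\begin{itemize}
\item one twist;
\item $z_i$ digons;
\item the copy $B_i$, entered at $t_0$ and left at $t_4$, if $i<n$;
\item the copy $B_{i-1}$, entered at $t_2$ and left at $t_6$, if $i>1$.
\end{itemize}
Let $G$ be the result. Each hub has only one edge leaving its node, and no such edge returns to the same node, so $G$ is simple.

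Suppose that $G$ has an $r$-coloring with $15/2\le r<8$. In each ring, the terminals of the twist are at distance at least $\rho(r)$. By the triangle inequality, the distances across the other members of the ring add up to at least $\rho(r)$. Summing over the rings and using Lemmas \ref{digon} and \ref{block}, we get
\[
n\rho(r)\le\Bigl(\sum z_i+3(n-1)\Bigr)s(r)=Ns(r).
\]
Hence $r\ge r_0$.

Conversely, let $r=r_0$. Color each digon so that the color increases by $s$ across it, each $B_i$ as in Lemma \ref{block} with $x=x_i$, and each twist so that the color decreases by $\rho=\lambda s$ across it. By (\ref{z}), the total change around each ring is $0$. We can now rotate the colorings of the pieces so that they agree on the joining edges, treating rings $1,2,\dots,n$ in turn. This is possible because ring $i$ shares only the piece $B_{i-1}$ with earlier rings. So $\chi'_c(G)=r_0$.

With long twists, $G$ is connected and $7$-regular. With short twists, take two copies of $G$ and join corresponding spare terminals. The new graph is connected, simple and $7$-regular. It has the same circular chromatic index, because the two copies can be colored identically.

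It remains to treat the endpoints. Two nodes joined by three edges have a $15/2$-coloring by Lemma \ref{theta}, and $\chi'_f(\Theta)\ge30/4$. A ring consisting of one short twist and one digon has no $r$-coloring with $r<8$, since $10-r>s$. Doubling it as above gives a simple $7$-regular graph, whose circular chromatic index is $8$ by Vizing's theorem.
\end{proof}

For example, long twists and $\lambda=3+1/n$ give $\chi'_c=8-1/(6n+2)$ for every $n\ge2$.

\section{Proof of Theorem \ref{uniform}}

We turn a coloring with $r<\Delta+1$ into a motion of particles on a line, in which each edge is a meeting of two particles. We then show that there are too few overtakings to account for all the meetings. The principle behind Claim \ref{touch}, that curves cannot touch often without crossing much more often, is due to Pach, Rubin and Tardos \cite{prt}. We need a version for near-touchings, which we prove directly.

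Suppose that $G$ is a counterexample, and put $k=\Delta+1$. By Edmonds' theorem \cite{edmonds}, $\chi'_f(G)$ is the maximum of $\Delta$ and the numbers $2|E(G[S])|/(|S|-1)$ over odd sets $S$ with $|S|\ge3$. Passing to such a subgraph, we may assume that $G$ has odd order $n$, has $m$ edges, has maximum degree at most $k-1$, and satisfies
\[
k-\gamma<\frac{2m}{n-1}\le\chi'_c(G)<k .
\]
Since $G$ is simple, $n\ge k$. Put $D=k(n-1)-2m$, so that $1\le D<\gamma n$ and $\sum_v(k-\deg v)=k+D$. Call a vertex \emph{full} if it has degree $k-1$, and call an edge \emph{full} if both its ends are full. Then $n\le k+D$, at most $D$ vertices are not full, and at most $kD$ edges are not full.

Below, $o(1)$ denotes a quantity that tends to $0$ as $\gamma\to0$, uniformly in $G$. We have $1\le D=o(k)$ and $n=(1+o(1))k$.

We start from the acyclic coloring associated with $\chi'_c(G)<k$ (compare \cite{guichard}). Stretch an optimal coloring to a circle of length $k$, so that adjacent edges are at distance more than $1$. Let $c(e)\in\Z_k$ be the integer part of the color of $e$, and list the edges as $e_1,\dots,e_m$ in order of the fractional parts. If $e,f$ are adjacent and $c(f)=c(e)+1$, then $e$ precedes $f$. So subtracting $1$ from $c(e_i)$ for all $i\le t$ gives a proper $k$-edge-coloring $c_t$, for every real \emph{time} $t\in[0,m]$.

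A full vertex $v$ misses one color in $c_t$. This color increases by $1$ at each time $i$ for which $e_i$ is incident with $v$. Lift it to a nondecreasing integer function of $t$, and add a constant in $[0,1)$, different for different vertices. Call the result $x_v(t)$. The \emph{particles} of $v$ are the functions $x_v(t)+zk$ with $z\in\Z$. Pairs of particles are always counted up to a common translation by a multiple of $k$.

Every particle advances by $k-1$ between times $0$ and $m$. A full edge $e_i$ determines a pair of particles, one for each end, which step onto the same integer part at time $i$. As $G$ is simple, different edges determine different pairs.

Since $n$ is odd, every color is missing at some vertex in $c_t$. There are $k+D$ pairs consisting of a vertex and a color missing there. So any $j$ colors account for at most $j+D$ of these pairs. With $h=2D+2=o(k)$, it follows that
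\begin{equation}\label{density}
\text{at any time, an interval of length $\ell\le k$ contains at most $\ell+h$ particles.}
\end{equation}

Put $K=500$, $L=K^2$ and $J=K^3(1+K)^3$. For $0\le j\le J$, divide $(0,m]$ into $L^j$ equal half-open intervals, the \emph{periods} of level $j$. An edge $e_i$ belongs to the period containing $i$. Put $\tau=\tau_j=2m/(kL^j)$. Then $h=o(\tau)$, and each period of level $j$ has $k\tau/2$ edges, up to an error of at most $1$.

Fix a period. The \emph{range} of a particle is the closed interval between its initial and final positions in the period. Its length $a_v$ is the number of edges of the period at the corresponding vertex $v$. We claim that
\begin{equation}\label{load}
\text{every point lies in the ranges of at most $T=\tau+2h$ particles.}
\end{equation}
Let $N_y$ be the number of edges $e$ of the period with $c(e)=y$. During the period, the size of color class $y$ changes by $N_{y+1}-N_y$. At all times each class has at most $(n-1)/2$ edges, and the total shortfall is $D/2$. So any two of the numbers $N_y$ differ by at most $D/2$. Hence at most $2N_y\le\tau+h$ particles step onto a given integer part $y$. A particle whose range contains a point $u$ either steps onto $\lfloor u\rfloor+1$ or ends with integer part $\lfloor u\rfloor$. At most $D+1\le h$ particles do the latter, and (\ref{load}) follows.

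One particle \emph{overtakes} another in a period if it starts behind it and ends ahead of it. A full edge is \emph{crossing} at level $j$ if one of its two particles overtakes the other in the period of level $j$ that contains the edge.

\begin{claim}\label{cross}
At every level, at most $(15/16+o(1))m$ edges are crossing.
\end{claim}

\begin{proof}
Fix a period. By (\ref{load}), each particle is overtaken by at most $T$ others. Call a full vertex, and its particles, \emph{slow} if each of these particles is overtaken by at least $3T/4$ others, and \emph{fast} otherwise.

Among the slow particles whose ranges contain a given point, take the one that starts furthest back. The particles that overtake it also contain this point in their ranges, and none of them is slow. So every point lies in at most $T/4$ slow ranges. Integrating over $[0,k)$ shows that at most $kT/4$ edges of the period have a slow end.

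Let $F$ be the number of fast vertices. The two particles of a full edge have intersecting ranges, so the starting point of one lies in the range of the other. By (\ref{load}), at most $FT$ edges of the period join two fast vertices. Hence
\[
FT\ge k\tau/2-1-kD-kT/4=(1/4-o(1))k\tau .
\]
The number of overtakings in the period is therefore at most
\[
nT-FT/4\le(15/16+o(1))k\tau .
\]
Over all periods of the level there are at most $(15/8+o(1))m$ overtakings. Two particles are in the same order at times $0$ and $m$, so an overtaking in one period is reversed in another. Thus each crossing edge accounts for at least two overtakings.
\end{proof}

\begin{claim}\label{touch}
At some level, at most $(24/K+o(1))m$ full edges are not crossing.
\end{claim}

\begin{proof}
Let $\Phi_j\in[0,1]$ be the average of $1/(1+a_v/\tau_j)$ over all full vertices $v$ and all periods of level $j$. Choose $j<J$ with $\Phi_{j+1}-\Phi_j\le1/J$, and put $\tau=\tau_j$.

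Consider a full vertex $v$ and a period $W$ of level $j$. Let $u=a_v/\tau$, and let $u_1,\dots,u_L$ be the values of $a_v/\tau_{j+1}$ in the $L$ subperiods of $W$. Their mean is $u$. The quantity
\[
g=\frac1L\sum_i\frac1{1+u_i}-\frac1{1+u}=\frac1L\sum_i\frac{(u_i-u)^2}{(1+u_i)(1+u)^2}
\]
is nonnegative, and its average over all pairs $(v,W)$ is at most $1/J$. Call $v$ \emph{steady} in $W$ if $u\le K$ and $g\le K^{-2}(1+K)^{-3}$. In each period the values $u$ add up to at most $(1+o(1))k$. By Markov's inequality, at most $(2+o(1))kL^j/K$ pairs $(v,W)$ are not steady.

Let $e$ be a full edge of $W$ that is not crossing. The ranges of its two particles intersect and are not nested, so each contains an endpoint of the other. By (\ref{load}), each vertex is incident with at most $2T$ such edges of $W$. Since $k\tau L^j=2m$, at most $(8+o(1))m/K$ non-crossing full edges have an end that is not steady in their period.

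If $v$ is steady in $W$, then the Cauchy--Schwarz inequality gives
\[
\frac1L\sum_i|u_i-u|\le\sqrt{g(1+u)^3}\le\frac1K .
\]
So at the ends of the subperiods, $x_v$ is within $\tau/K$ of the linear function that agrees with it at the two ends of $W$. This linear function changes by at most $K\tau/L=\tau/K$ in a subperiod, and $x_v$ is monotone. Hence the two functions differ by at most $2\tau/K$ throughout $W$.

Now let both ends of the non-crossing edge $e$ be steady in $W$. When its particles meet, their linear approximations differ by at most $4\tau/K+1$. The difference of these approximations is linear and does not change sign in $W$. So the two particles are within $4\tau/K+1$ of each other at one of the two ends of $W$. By (\ref{density}), there are at most
\[
2n(4\tau/K+1+h)=(8+o(1))k\tau/K
\]
such pairs in each period. This gives at most $(16+o(1))m/K$ further edges in all.
\end{proof}

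By Claims \ref{cross} and \ref{touch},
\[
m\le\Bigl(\frac{15}{16}+\frac{24}{500}+o(1)\Bigr)m+kD=(0.9855+o(1))m .
\]
This is a contradiction when $\gamma$ is small enough. Hence $\chi'_c(G)\ge\Delta+1$, and Vizing's theorem gives equality. Theorem \ref{uniform} is proved. \qed

\medskip
Theorem \ref{main} disproves Conjecture \ref{ugc} for simple graphs at $k=8$. We have not decided the case of simple graphs for $k=5,6,7$ or for $k\ge9$. Theorem \ref{uniform} shows that $\Theta$ has no direct analogue of large degree, which suggests that the gap reappears there in a stronger form.

\begin{conjecture}
There are $\epsilon>0$ and $k_0$ such that, for every integer $k\ge k_0$, no simple graph has circular chromatic index in $(k-\epsilon,k)$.
\end{conjecture}

\end{document}
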